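\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}

\title{The optimal rate of the planetary geostrophic approximation\\ for finite energy solutions to the Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three dimensional rotating Boussinesq equations with aspect ratio $\eps$ and Rossby number $\eps^\alpha$. For $0<\alpha<2$ and bounded temperature, Budahazy and Liu constructed weak solutions which converge, without a rate, to a solution of the planetary geostrophic equations. We prove that, for every $\alpha>0$ and all finite energy data, every Leray--Hopf solution converges at the rate $\eps^{\min\{\alpha,2\}}$, uniformly on $[\tau,\infty)$ for each $\tau>0$. Convergence persists for initial velocities of size $o(\eps^{-\alpha})$. The rate, the range of $\alpha$, and this size are all optimal. We also obtain unique global strong solutions for every $\alpha\ge0$, small $\eps$, and initial velocities of size $O(\eps^{-\alpha})$ in $H^1$. The main tool is a stability estimate in an anisotropic Sobolev space of negative order.
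\end{abstract}

\section{Introduction}

\subsection{The Boussinesq system and its planetary geostrophic limit}

Let $u=(v,w)\in\mathbb R^2\times\mathbb R$, $T$, and $p$ denote the velocity, temperature, and pressure of a fluid in $\TT^3=(\mathbb R/2\pi\mathbb Z)^3$, with coordinates $(x,y,z)$. For two parameters $\eps,\delta\in(0,1]$ and a heat source $Q$, consider the \textit{Boussinesq equations}
\begin{equation*}\tag{BE}\label{BE}
\begin{cases}
\delta(\partial_tv+u\cdot\nabla v)+\nabla_hp+v^\perp-\Delta v=0,\\
\delta\eps^2(\partial_tw+u\cdot\nabla w)+\partial_zp+T-\eps^2\Delta w=0,\\
\nabla_h\cdot v+\partial_zw=0,\\
\partial_tT+u\cdot\nabla T-\Delta T=Q,
\end{cases}
\end{equation*}
where $\nabla_h=(\partial_x,\partial_y)$ and $v^\perp=(-v_2,v_1)$. The planetary geostrophic scale of Budahazy and Liu \cite{BL} is the case $\delta=\eps^\alpha$. Setting $\eps=\delta=0$ gives the \textit{planetary geostrophic equations} for $u_p=(v_p,w_p)$ and $T_p$:
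\begin{equation*}\tag{PGE}\label{PGE}
\begin{cases}
\nabla_hp_p+v_p^\perp-\Delta v_p=0,\\
\partial_zp_p+T_p=0,\\
\nabla_h\cdot v_p+\partial_zw_p=0,\\
\partial_tT_p+u_p\cdot\nabla T_p-\Delta T_p=Q.
\end{cases}
\end{equation*}
As in \cite{BL}, all data and solutions of both systems are taken in the invariant class
\begin{equation}\label{sym}
v,\ p\ \text{even in }z,\qquad w,\ T,\ Q\ \text{odd in }z,\qquad \int_{\TT^3}v\,d\mathbf x=0 .
\end{equation}

\smallskip

Global weak solutions of the viscous planetary geostrophic equations were constructed by Samelson, Temam, and Wang \cite{STW}. Cao and Titi \cite{CT03} proved their uniqueness, as well as global well-posedness in $H^1$. Bresch, G\'erard-Varet, and Grenier \cite{BGG} derived a related model from the primitive equations, locally in time and for well-prepared smooth data.

\smallskip

Each of the two parameters in \eqref{BE} has been studied separately. The limit $\eps\to0$ with $\delta$ fixed is the hydrostatic limit. It leads to the primitive equations, which are globally well-posed by \cite{CT07}. Az\'erad and Guill\'en \cite{AG} justified this limit weakly. Li and Titi \cite{LT} obtained, without rotation and temperature, the rate $O(\eps)$ for $H^1$ data, and global strong solutions for $H^2$ data and small $\eps$. See also \cite{FGH,Lem}, and \cite{PZ} for the Boussinesq equations. The limit $\delta\to0$ with $\eps$ fixed is the infinite Prandtl number limit. X.~Wang \cite{W04,W07} justified it for Rayleigh--B\'enard convection, described the initial layer, and proved eventual regularity. Miao and Yang \cite{MY} recently treated the system without thermal diffusion in $\mathbb R^3$. In the joint limit, the vertical velocity is one horizontal derivative less regular than $v$, so estimates for fixed $\eps$ do not carry over.

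\smallskip

The joint limit is the subject of \cite{BL}, the work closest to ours. There it is assumed that $0<\alpha<2$, that $\eps$ is small, and that $T_0\in L^\infty$ and $Q\in L^1_tL^\infty\cap L^2_tL^2$. The authors construct uniformly bounded weak solutions and show by compactness that a subsequence converges to a solution of \eqref{PGE} on bounded time intervals. For $H^1$ data they obtain global strong solutions. They bound the unbalanced part of the velocity by $O(\eps^{\alpha/2})$, but give no rate for the distance to the solution of \eqref{PGE}.

\smallskip

Here we remove the restriction $\alpha<2$ and the $L^\infty$ hypotheses, and determine the exact order of the error. The estimate applies to every Leray--Hopf solution and is uniform for large times. We keep the periodic setting of \cite{BL} and do not address boundary layers.

\smallskip

Section \ref{sec:strategy} describes the method, and section \ref{sec:basic} contains the basic estimates. Sections \ref{sec:free} and \ref{sec:neg} establish the optimal rate in a weak norm. Strong solutions are constructed in section \ref{sec:strong} and used in section \ref{sec:L2} to obtain the same rate in the energy norms. Section \ref{sec:opt} proves the lower bounds.

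\subsection{Main results}

We write $U:=(v,\eps w)$. Throughout, $u_0,T_0\in L^2(\TT^3)$, $\nabla\cdot u_0=0$, and $Q\in L^2(0,\infty;L^2(\TT^3))$. The data may depend on $\eps$ and $\delta$. Let $K>0$, $\mu$, and $\rho$ satisfy
\begin{equation}\label{def:K}
\|T_0\|_2^2+\int_0^\infty\|Q\|_2^2\,dt\le K^2,\qquad \mu:=\delta\|U_0\|_2,\qquad \rho:=\eps^2+\delta+\mu .
\end{equation}
A \textit{weak solution} of \eqref{BE} or \eqref{PGE} is a distributional solution whose velocity and temperature belong to $C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$. A weak solution of \eqref{BE} is a \textit{Leray--Hopf solution} if
\begin{equation}\label{LH}
\delta\|U(t)\|_2^2+2\int_s^t\|\nabla U\|_2^2\le\delta\|U(s)\|_2^2-2\int_s^t(T,w)\qquad\text{for all }t\ge s
\end{equation}
holds for $s=0$ and for almost every $s>0$. We call such $s$ \textit{good times}. The solution is \textit{strong} on an interval $I$ if $U\in C(I;H^1)\cap L^2_{\rm loc}(I;H^2)$.

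\begin{theorem}[Global uniform stability]\label{thm:stab}
For all $\eps,\delta\in(0,1]$, system \eqref{BE} has a Leray--Hopf solution. Every such solution satisfies, for all $t\ge0$,
\begin{equation}\label{stab}
\begin{gathered}
\|T(t)\|_2^2+\int_0^t\|\nabla T\|_2^2\le K^2,\qquad \|U(t)\|_2^2\le e^{-t/\delta}\|U_0\|_2^2+K^2,\\
\int_0^\infty\|w\|_2^2\le\int_0^\infty\|\nabla U\|_2^2\le\delta\|U_0\|_2^2+K^2 .
\end{gathered}
\end{equation}
\end{theorem}
\begin{proof} See the end of section \ref{sec:basic}. \end{proof}

The next theorem is the main result.

\begin{theorem}[Planetary geostrophic approximation]\label{thm:main}
System \eqref{PGE} has a unique weak solution with $T_p(0)=T_0$. For every $\tau>0$, all $\eps,\delta\in(0,1]$, and every Leray--Hopf solution of \eqref{BE},
\begin{equation}\label{main}
\sup_{t\ge\tau}\|T-T_p\|_2+\|v-v_p,\,T-T_p\|_{L^2(\tau,\infty;H^1)}+\|w-w_p\|_{L^2(\tau,\infty;L^2)}
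\le C_{K,\tau}\bigl(\eps^2+\delta+\delta\|U_0\|_2\bigr),
\end{equation}
where $C_{K,\tau}$ depends only on $K$ and $\tau$. In particular, for $\delta=\eps^\alpha$ with any $\alpha>0$ and fixed data, the error is $O(\eps^{\min\{\alpha,2\}})$.

Moreover, if $T_0$ and $Q$ are fixed and $\rho\to0$, then $T\to T_p$ in $L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1)$. If also $\delta\|U_0\|_2^2\to0$, then $v\to v_p$ in $L^2(0,\infty;H^1)$ and $w\to w_p$ in $L^2(0,\infty;L^2)$.
\end{theorem}
\begin{proof} See sections \ref{sec:neg} and \ref{sec:L2}. \end{proof}

\begin{theorem}[Global strong solution]\label{thm:strong}
There are an absolute constant $c_0>0$ and functions $\eps_*,\eps_1:(0,\infty)\to(0,1]$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Let $U_0\in H^1$ and $T_0\in L^2$. Assume that either
\begin{equation}\label{case1}
\delta\bigl(\|U_0,\partial_zU_0\|_2+K\bigr)\le c_0,
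\end{equation}
or, for some $M>0$,
\begin{equation}\label{case2}
\delta\|U_0\|_{H^1}+\delta^{1/2}K\le M\quad\text{and}\quad\eps\le\eps_*(M).
\end{equation}
Then the Leray--Hopf solution is unique, and it is strong on $[0,\infty)$.
\item If $\|U_0\|_{H^1}+\|T_0\|_{H^1}+K\le R$ and $\min\{\eps,\delta\}\le\eps_1(R)$, then (a) applies, and
\begin{gather}
\sup_{t\ge0}\bigl\{\|U,T\|_{H^1}^2+\|w\|_2^2\bigr\}+\int_0^\infty\bigl\{\|U,T\|_{H^2}^2+\|w\|_{H^1}^2\bigr\}\,dt\le C_R,\label{strong}\\
\sup_{t\ge0}\|T-T_p\|_2+\|T-T_p\|_{L^2(0,\infty;H^1)}\le C_R(\eps^2+\delta).\label{strongrate}
\end{gather}
\end{enumerate}
\end{theorem}
\begin{proof} See section \ref{sec:strong} and, for \eqref{strongrate}, section \ref{subsec:H1err}. \end{proof}

For $\delta=\eps^\alpha$ and small $\eps$, condition \eqref{case2} allows every $\alpha\ge0$, velocities of size $O(\eps^{-\alpha})$ in $H^1$, and temperatures of size $O(\eps^{-\alpha/2})$ in $L^2$.

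\begin{theorem}[Optimality]\label{thm:opt}
The following hold for any choice of Leray--Hopf solutions.
\begin{enumerate}[label=(\roman*)]
\item Let $\delta=\eps^\alpha$ with $\alpha>0$, and let $u_0=0$, $T_0=\cos x\sin z$, $Q=-\frac15e^{-4t}\sin2z$. Then, for every $\tau>0$,
\[
\liminf_{\eps\to0}\ \eps^{-\min\{\alpha,2\}}\sup_{t\ge\tau}\|T-T_p\|_2>0 .
\]
\item Let $u_0=m\delta^{-1}(0,\cos x,0)$, $T_0=\cos y\sin z$, $Q=0$. There are absolute constants $t_1,m_0,c,C>0$ such that
\[
\|T(t_1)-T_p(t_1)\|_2\ge cm-C(\eps^2+\delta)\qquad\text{for all }m\in[0,m_0].
\]
\item Let $\delta=1$, that is, $\alpha=0$, and let $u_0=(0,\cos x,0)$, $T_0=Q=0$. Then $u$ does not converge to $u_p$ as $\eps\to0$.
\end{enumerate}
\end{theorem}
\begin{proof} See section \ref{sec:opt}. \end{proof}

Thus none of the three terms on the right of \eqref{main} can be improved, even for smooth data. By (ii), the approximation can fail for velocities of size $m\eps^{-\alpha}$, however small $m>0$ is.

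\subsection{Characteristic numbers}

In the non-dimensionalization of \cite[section 1.3]{BL}, system \eqref{BE} corresponds to aspect ratio $\eps$ and
\[
\mathrm{Ro}=\mathrm{Ma}^2=\mathrm{Re}_h=\mathrm{Re}_v=\delta,\qquad \mathrm{Fr}^2=\delta\eps^2,\qquad \mathrm{Pe}_h=\mathrm{Pe}_v=1 .
\]
Hence $1/\delta$ is the Prandtl number. In \eqref{main}, the term $\eps^2$ is the error of the hydrostatic balance, and $\delta$ is the error from neglecting inertia. The term $\mu$ measures the displacement of the fluid during the initial layer, whose duration is of order $\delta$.

\subsection{Functional spaces and notation}

We write $\|\cdot\|_q$ for the norm of $L^q(\TT^3)$, $(\cdot,\cdot)$ for the $L^2$ inner product, and $\|f,g\|^2=\|f\|^2+\|g\|^2$. The norm of $L^q_z(\TT;L^r_h(\TT^2))$ is $\|\cdot\|_{q,r}$. For $k=(k_h,k_3)\in\mathbb Z^3$ and $\langle\cdot\rangle=\max\{1,|\cdot|\}$, set
\[
\|f\|_{H^{s,\sigma}}^2:=\sum_k\langle k\rangle^{2s}\langle k_3\rangle^{2\sigma}|\hat f(k)|^2,\qquad H^s:=H^{s,0},
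\]
normalized so that $\|f\|_{H^0}=\|f\|_2$. If $f$ has mean zero, then $\|f\|_2\le\|\nabla f\|_2=\|f\|_{H^1}$. Functions odd in $z$ have no modes with $k_3=0$, and on them $\partial_z^{-1}$ is the multiplier $(ik_3)^{-1}$. The symbol $\lesssim$ and the letter $C$ indicate absolute constants, and any further dependence is shown by subscripts.

The Sobolev embeddings in $\TT^2$ and $\TT$ give
\begin{equation}\label{emb}
\|f\|_{2,4}\lesssim\|f\|_{H^{1/2}}\le\|f\|_2^{1/2}\|f\|_{H^1}^{1/2},\qquad \|f\|_{2,\infty}\lesssim\|f\|_{H^{3/2}},\qquad \|f\|_{\infty,q}\lesssim\|f,\partial_zf\|_{2,q}.
\end{equation}
We call a field $r=(r_h,r_3)$ \textit{admissible} if it is divergence free, has mean zero, and has $r_h$ even and $r_3$ odd in $z$. Then $\hat r_3=-k_h\cdot\hat r_h/k_3$ for $k_3\ne0$, so that
\begin{equation}\label{vert}
\|r_3\|_{H^{s,\sigma+1}}\le\|r_h\|_{H^{s+1,\sigma}} .
\end{equation}
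Combining \eqref{emb} and \eqref{vert} gives anisotropic inequalities of the type used in \cite{CT03,LT}:
\begin{equation}\label{aniso}
\begin{gathered}
\|r\|_{\infty,2}\lesssim\|\nabla r_h\|_2,\qquad\|\nabla r\|_{\infty,2}\lesssim\|\Delta r_h\|_2,\\
\|r\cdot\nabla f\|_2\le\|r\|_{\infty,4}\|\nabla f\|_{2,4}\lesssim\|r_h\|_{H^{3/2}}\|f\|_{H^{3/2}} .
\end{gathered}
\end{equation}
We also need the product estimate
\begin{equation}\label{prod}
\|fg\|_{H^{1/2}}\lesssim\|f\|_{H^{3/4,1}}\|g\|_{H^{3/4}} .
\end{equation}
To prove it, recall that multiplication is continuous from $H^{s_1}(\TT^2)\times H^{s_2}(\TT^2)$ to $H^{s_1+s_2-1}(\TT^2)$ if $s_1,s_2<1$ and $s_1+s_2>0$; see \cite[chapter 2]{BCD}. Since $H^{3/4,1}\subset H^1_zH^{3/4}_h\subset L^\infty_zH^{3/4}_h$, the case $s_1=s_2=\frac34$ bounds $fg$ in $L^2_zH^{1/2}_h$. By the case $(s_1,s_2)=(\frac34,\frac14)$ and the Leibniz rule, multiplication by $f$ maps $H^j_zH^{1/4}_h$ to $H^j_zL^2_h$ for $j=0,1$, and hence for $j=\frac12$ by interpolation. As $H^{3/4}\subset H^{1/2}_zH^{1/4}_h$ and $H^{1/2}=L^2_zH^{1/2}_h\cap H^{1/2}_zL^2_h$, estimate \eqref{prod} follows.

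\section{Strategy and the non-hydrostatic buoyancy flow}\label{sec:strategy}

Put $\nabla_\eps=(\nabla_h,\eps^{-1}\partial_z)$ and $JU=(v^\perp,0)$. The first three equations of \eqref{BE} become
\begin{equation}\label{mom}
\delta(\partial_tU+u\cdot\nabla U)+\nabla_\eps p+JU-\Delta U=-\eps^{-1}Te_3,\qquad\nabla_\eps\cdot U=0 .
\end{equation}
Let $\PP$ be the orthogonal projection onto the mean zero fields $V$ with $\nabla_\eps\cdot V=0$, and let $A:=-\Delta+\PP J$ on the range of $\PP$. Both operators are Fourier multipliers and preserve \eqref{sym}.

We follow \cite{BL} in writing the velocity as the sum $u=u_T+u_F$ of a \textit{buoyancy flow} and a \textit{free flow}. However, as in the infinite Prandtl number model \cite{W04}, we keep the viscous term of the vertical momentum equation in the buoyancy flow:
\begin{equation*}\tag{BF}\label{BF}
\begin{cases}
\nabla_hp_T+v_T^\perp-\Delta v_T=0,\\
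\partial_zp_T+T-\eps^2\Delta w_T=0,\\
\nabla_h\cdot v_T+\partial_zw_T=0 .
\end{cases}
\end{equation*}
We write $\B_\eps T:=u_T=(v_T,w_T)$ and $\tB_\eps T:=(v_T,\eps w_T)$. The hydrostatic map $\B_0$ is the one used in \cite{BL}, and $u_p=\B_0T_p$. Since $A\tB_\eps T=-\eps^{-1}\PP(Te_3)$, the field $U_F=(v_F,\eps w_F)=U-\tB_\eps T$ satisfies
\begin{equation*}\tag{FF}\label{FF}
\partial_tU_F+\delta^{-1}AU_F=-G,\qquad G:=\tB_\eps\partial_tT+\PP(u\cdot\nabla U).
\end{equation*}
The source $\delta^{-1}\Delta w_T$, which leads to the condition $\alpha<2$ in \cite{BL}, is absent from \eqref{FF}.

The error $\theta:=T-T_p$ solves
\begin{equation}\label{theta}
\partial_t\theta-\Delta\theta=-\nabla\cdot\bigl(\theta\,u_p+T\,\B_0\theta+T\,(\B_\eps-\B_0)T+T\,u_F\bigr).
\end{equation}
The last two terms are formally of order $\eps^2$ and $\delta$. For finite energy data they cannot be estimated at these orders by testing with $\theta$. Indeed, extracting $\eps^2$ from $\B_\eps-\B_0$ costs two derivatives, and $u$ need not be regular in the initial layer. We therefore first estimate $\theta$ in $H^{-3/2,-1}$. This norm is weak enough to control both source terms by the energy, and strong enough for the first two terms to be handled by Gr\"onwall's inequality. We then use regularity after the initial layer to return to $L^2$ without loss in the rate. The passage through a negative norm is borrowed from the error analysis of parabolic problems with nonsmooth data; see \cite{Th}.

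\section{Elliptic estimates, temperature estimates, and solutions for fixed parameters}\label{sec:basic}

\begin{proposition}[Buoyancy map]\label{prop:B}
For $\eps\in[0,1]$ and odd $T$, system \eqref{BF} has a unique admissible solution. For all real $s,\sigma$,
\begin{equation}\label{B}
\|\tB_\eps T\|_{H^{s+1,\sigma}}\lesssim\|T\|_{H^{s,\sigma}},\qquad
\|\B_0T\|_{H^{s,\sigma+2}}\lesssim\|T\|_{H^{s,\sigma}},\qquad
\|(\B_\eps T-\B_0T)_h\|_{H^s}\le\eps^2\|T\|_{H^{s+1}} .
\end{equation}
\end{proposition}

\begin{proof}
If $k_3=0$, then $\hat w_T=0$ and $k_h\cdot\hat v_T=0$, and the first equation gives $\hat v_T=0$. If $k_3\neq0$, eliminating the pressure gives
\begin{equation}\label{symbol}
(\hat v_T,\hat w_T)=\frac{\hat T}{1+\eps^2\gamma_k}\left(\frac{|k|^2k_h-k_h^\perp}{(|k|^4+1)k_3},\ -\frac{\gamma_k}{|k|^2}\right),\qquad
\gamma_k:=\frac{|k|^4|k_h|^2}{(|k|^4+1)k_3^2}\le\frac{|k|^2}{k_3^2}.
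\end{equation}
The first entry in the parentheses has modulus at most $|k|^{-1}|k_3|^{-1}$, and the second at most $k_3^{-2}$. The three bounds now follow from $\eps\gamma_k/(1+\eps^2\gamma_k)\le\gamma_k^{1/2}\le|k|$ and $1-(1+\eps^2\gamma_k)^{-1}\le\eps^2|k|^2$.
\end{proof}

\begin{proposition}[Temperature estimates]\label{prop:T}
Let $u\in L^2_{\rm loc}([0,\infty);L^2)$ be admissible, and let $T\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ be an odd solution of $\eqref{BE}_4$.
\begin{enumerate}[label=(\roman*)]
\item For all $t\ge0$,
\begin{equation}\label{Teq}
\|T(t)\|_2^2+2\int_0^t\|\nabla T\|_2^2=\|T_0\|_2^2+2\int_0^t(Q,T).
\end{equation}
Consequently, $T$ is continuous in $L^2$, is determined by $(u,T_0,Q)$, and satisfies the first estimate in \eqref{stab}.
\item If $T_0\in H^1$ and $v\in L^2(0,\infty;H^2)$, then
\begin{equation}\label{TH1}
\sup_{t\ge0}\|\nabla T\|_2^2+\int_0^\infty\|\Delta T\|_2^2\lesssim\bigl(\|\nabla T_0\|_2^2+K^2\bigr)\exp\Bigl(C\int_0^\infty\|\Delta v\|_2^2\Bigr).
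\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We renormalize, in the spirit of \cite{DL}. Define $\beta$ by $\beta(0)=0$ and $\beta'(s)=\ell\tanh(s/\ell)$. Mollify the equation in space and test it with $\beta'(T_n)$, where $T_n$ is the mollified temperature. The function $u\cdot\nabla T$ is integrable on $(0,t)\times\TT^3$, and $\beta',\beta''$ are bounded and continuous, so we may remove the mollification. The transport term becomes $(u,\nabla\beta(T))$, which vanishes because $\beta(T)\in H^1$ for almost every time. Letting $\ell\to\infty$ gives \eqref{Teq} by dominated convergence. For the last assertion, use $2(Q,T)\le\|Q\|_2^2+\|\nabla T\|_2^2$.

(ii) By \eqref{emb} and \eqref{aniso},
\[
|(u\cdot\nabla T,\Delta T)|=\Bigl|\sum_j(\partial_ju\cdot\nabla T,\partial_jT)\Bigr|\lesssim\|\nabla u\|_{\infty,2}\|\nabla T\|_{2,4}^2\lesssim\|\Delta v\|_2\|\nabla T\|_2\|\Delta T\|_2 .
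\]
Young's and Gr\"onwall's inequalities give \eqref{TH1} for the Galerkin approximations of the linear equation. Their limit is $T$, by the uniqueness in (i).
\end{proof}

\begin{proposition}[Existence and weak--strong uniqueness]\label{prop:ex}
System \eqref{BE} has a Leray--Hopf solution, and \eqref{PGE} has a weak solution. If $U_0\in H^1$, then \eqref{BE} has a strong solution on a maximal interval $[0,t^*)$, and $t^*=\infty$ if $\|\nabla U\|_2$ stays bounded. Every Leray--Hopf solution with the same data agrees with it on $[0,t^*)$.
\end{proposition}

\begin{proof}
In this proof only, constants may depend on $\eps$ and $\delta$. The Fourier--Galerkin approximations preserve \eqref{sym} and satisfy \eqref{Teq}. Thus \eqref{mom} is a Navier--Stokes system with a skew-symmetric term and a force bounded in $L^\infty_tL^2$. The assertions on existence and continuation then follow from the classical construction \cite{CF}. The same construction applies to \eqref{PGE}, since $\B_0$ is bounded on $L^2$.

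Let $(u,T)$ be strong, let $(u',T')$ be a Leray--Hopf solution, and put $(\tilde u,\tilde T)=(u'-u,T'-T)$. Testing each momentum equation with the other solution and adding the energy relations gives, as usual,
\[
\|\tilde U(t)\|_2^2+\int_0^t\|\nabla\tilde U\|_2^2\le C\int_0^t\bigl(\|U\|_\infty^2\|\tilde U\|_2^2+\|\tilde T\|_{H^{-1}}^2\bigr).
\]
Testing $\partial_t\tilde T-\Delta\tilde T=-\nabla\cdot(u\tilde T+\tilde uT')$ with $(-\Delta)^{-1}\tilde T$ gives
\[
\tfrac12\tfrac{d}{dt}\|\tilde T\|_{H^{-1}}^2+\|\tilde T\|_2^2\le\bigl(\|u\|_\infty\|\tilde T\|_2+\|\tilde u\|_6\|T'\|_3\bigr)\|\tilde T\|_{H^{-1}} .
\]
Both $\|u\|_\infty^2$ and $\|T'\|_3^2$ are locally integrable on $[0,t^*)$, and $\|\tilde u\|_6\le C\|\nabla\tilde U\|_2$. Young's and Gr\"onwall's inequalities yield $\tilde u=0$ and $\tilde T=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:stab}]
Only the velocity bounds remain. By \eqref{vert}, $\|w\|_2\le\|\nabla v\|_2$, so $2|(T,w)|\le\|T\|_2^2+\|\nabla U\|_2^2$. Hence, for good $s$ and all $t\ge s$,
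\begin{equation}\label{kin}
\delta\|U(t)\|_2^2+\int_s^t\|\nabla U\|_2^2\le\delta\|U(s)\|_2^2+\int_s^t\|T\|_2^2 .
\end{equation}
Taking $s=0$ gives the last estimate in \eqref{stab}. Inequality \eqref{kin} also shows that $\delta\frac d{dt}\|U\|_2^2+\|U\|_2^2\le K^2$ in distributions and that $\limsup_{t\to0}\|U(t)\|_2\le\|U_0\|_2$. This gives the second estimate for almost every $t$, and then for all $t$ by weak continuity.
\end{proof}

\section{Estimates of the free flow}\label{sec:free}

Since $\PP J$ is skew-symmetric on the range of $\PP$, the semigroup $e^{-tA}$ acts on the mode $k$ as $e^{-t|k|^2}$ times an isometry. Set
\[
Sg(t):=\int_0^te^{-(t-s)A/\delta}g(s)\,ds .
\]
We have $|k|^\beta e^{-t|k|^2}\le C_\beta t^{-\beta/2}e^{-t/2}$ for $|k|\ge1$. Therefore, for $0\le\beta<2$ and with time norms over $(0,\infty)$,
\begin{equation}\label{S1}
\|e^{-tA/\delta}V\|_{L^1_tH^{s+\beta,\sigma}}\le C_\beta\,\delta\|V\|_{H^{s,\sigma}},\qquad
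\|Sg\|_{L^1_tH^{s+\beta,\sigma}}\le C_\beta\,\delta\|g\|_{L^1_tH^{s,\sigma}} .
\end{equation}
Young's convolution inequality on each mode gives
\begin{equation}\label{S2}
\|Sg\|_{L^2_tH^2}\le\delta\|g\|_{L^2_tL^2}.
\end{equation}
The Fourier coefficients of a weak solution are absolutely continuous in time. Hence \eqref{FF} can be integrated mode by mode:
\begin{equation}\label{duh}
U_F=e^{-tA/\delta}(U_0-\tB_\eps T_0)-SG .
\end{equation}

\begin{proposition}[Free flow]\label{prop:F}
Every Leray--Hopf solution satisfies
\begin{equation}\label{F}
\int_0^\infty\|e^{-tA/\delta}U_0\|_{H^1}\,dt\lesssim\mu,\qquad
\int_0^\infty\|T\|_2\,\|U_F-e^{-tA/\delta}U_0\|_{H^{1,-1/4}}\,dt\le C_K(\delta+\mu^2).
\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from \eqref{S1}. In the same way, $\|e^{-tA/\delta}\tB_\eps T_0\|_{L^1_tH^1}\lesssim\delta K$. Write $G=G_1+G_2$, with
\[
G_1:=\tB_\eps(\Delta T+Q),\qquad G_2:=\PP(u\cdot\nabla U)-\tB_\eps(u\cdot\nabla T).
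\]

\paragraph{Estimate of $G_1$.} By \eqref{B}, $\|G_1\|_2\lesssim\|\nabla T\|_2+\|Q\|_2$. Hence \eqref{S2} gives $\|SG_1\|_{L^2_tH^2}\lesssim\delta K$.

\paragraph{Estimate of $G_2$.} We claim that
\begin{equation}\label{transport}
\|u\cdot\nabla f\|_{H^{-7/8,-1/4}}\lesssim\|\nabla v\|_2\|f\|_{H^1}.
\end{equation}
Write $u\cdot\nabla f=\nabla_h\cdot(vf)+\partial_z(wf)$. The first term is bounded in $L^{3/2}\subset H^{-1/2}$ by $C(\|v\|_6\|\nabla f\|_2+\|\nabla v\|_2\|f\|_6)$. For the second, we use $|k|^{-7/8}|k_3|^{3/4}\le|k|^{-1/8}$ and the dual of the embedding $H^{1/8}(\TT^2)\subset L^{16/7}(\TT^2)$:
\[
\|\partial_z(wf)\|_{H^{-7/8,-1/4}}\le\|wf\|_{H^{-1/8}}\lesssim\|wf\|_{2,16/9}\le\|w\|_{\infty,2}\|f\|_{2,16}\lesssim\|\nabla v\|_2\|f\|_{H^1}.
\]
This proves \eqref{transport}. Now \eqref{S1} with $\beta=\frac{15}8$, together with \eqref{B} and \eqref{stab}, gives
\[
\|SG_2\|_{L^1_tH^{1,-1/4}}\lesssim\delta\int_0^\infty\|\nabla U,\nabla T\|_2^2\lesssim\mu^2+\delta K^2 .
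\]

\paragraph{Summary of estimates.} Insert these bounds in \eqref{duh}, and use $\|T\|_{L^\infty_tL^2}\le K$ and $\|T\|_{L^2_tL^2}\le K$. This gives the second bound in \eqref{F}.
\end{proof}

\section{The error in a norm of negative order}\label{sec:neg}

Let $(u,T)$ be a Leray--Hopf solution, and let $T_p$ be a weak solution of \eqref{PGE} with $T_p(0)=T_0$. For $\theta=T-T_p$, define
\[
\E(t):=\|\theta(t)\|^2_{H^{-3/2,-1}},\qquad\D(t):=\|\theta(t)\|^2_{H^{-1/2,-1}} .
\]

\begin{proposition}[Optimal rate in a weak norm]\label{prop:neg}
The weak solution of \eqref{PGE} is unique, and for all $\eps,\delta\in(0,1]$,
\begin{equation}\label{neg}
\sup_{t\ge0}\E(t)+\int_0^\infty\D(t)\,dt\le C_K\,\rho^2 .
\end{equation}
\end{proposition}

\begin{proof}
By proposition \ref{prop:T}, the left side is $\lesssim K^2$, so we may assume $\mu\le1$. For an odd test function $\phi$, equation \eqref{theta} gives
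\begin{equation}\label{I}
\langle\partial_t\theta,\phi\rangle+(\nabla\theta,\nabla\phi)=(\theta,u_p\cdot\nabla\phi)+(T,\B_0\theta\cdot\nabla\phi)+\bigl(T,(\B_\eps T-\B_0T)\cdot\nabla\phi\bigr)+(T,u_F\cdot\nabla\phi)=:\sum_{j=1}^4I_j .
\end{equation}
We note from \eqref{emb} that
\begin{equation}\label{phi}
\|\nabla_h\phi\|_{\infty,4}+\|\nabla_h\partial_z\phi\|_{2,4}+\|\partial_z\phi\|_{2,\infty}\lesssim\|\phi\|_{H^{3/2,1}} .
\end{equation}

\paragraph{Estimate of $I_1$ and $I_2$.} Since $\theta$ has no modes with $k_3=0$, estimate \eqref{prod} gives
\begin{align*}
|I_1|&\le\D^{1/2}\|\partial_zu_p\cdot\nabla\phi+u_p\cdot\nabla\partial_z\phi\|_{H^{1/2}}\lesssim\D^{1/2}\|u_p\|_{H^{3/4,2}}\|\phi\|_{H^{7/4,1}},\\
|I_2|&\le\|\B_0\theta\|_{H^{-1/2}}\|T\nabla\phi\|_{H^{1/2}}\lesssim\|\B_0\theta\|_{H^{-1/2}}\|T\|_{H^{3/4}}\|\phi\|_{H^{7/4,1}} .
\end{align*}
By \eqref{B}, the map $\B_0$ gains two vertical derivatives. Therefore
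\begin{equation}\label{I12}
|I_1|+|I_2|\lesssim\|T,T_p\|_{H^{3/4}}\,\D^{1/2}\,\|\phi\|_{H^{7/4,1}} .
\end{equation}

\paragraph{Estimate of $I_3$.} Let $r=\B_\eps T-\B_0T$, and let $\Gamma=\int_0^zr_h\,d\zeta$ for $|z|\le\pi$. Then $r_3=-\nabla_h\cdot\Gamma$, and $\|\Gamma\|_{\infty,2}\lesssim\|r_h\|_2\le\eps^2\|\nabla T\|_2$ by \eqref{B}. Integrating by parts in the horizontal variables, we find
\begin{align*}
|I_3|&=\bigl|(T,r_h\cdot\nabla_h\phi)+(\Gamma,\nabla_hT\,\partial_z\phi+T\,\nabla_h\partial_z\phi)\bigr|\\
&\le\|T\|_{2,4}\|r_h\|_2\|\nabla_h\phi\|_{\infty,4}+\|\Gamma\|_{\infty,2}\bigl(\|\nabla T\|_2\|\partial_z\phi\|_{2,\infty}+\|T\|_{2,4}\|\nabla_h\partial_z\phi\|_{2,4}\bigr).
\end{align*}
Thus, by \eqref{phi},
\begin{equation}\label{I3}
|I_3|\lesssim\eps^2\|\nabla T\|_2^2\,\|\phi\|_{H^{3/2,1}} .
\end{equation}

\paragraph{Estimate of $I_4$.} Let $r$ be any admissible field. By \eqref{emb}, $\|r_h\|_{2,4}\lesssim\|r_h\|_{H^{1,-1/4}}$. By the embedding $H^{3/4}_z\subset L^\infty_z$ and \eqref{vert}, $\|r_3\|_{\infty,2}\lesssim\|r_3\|_{H^{0,3/4}}\le\|r_h\|_{H^{1,-1/4}}$. Hence
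\begin{equation}\label{I4}
|(T,r\cdot\nabla\phi)|\le\|T\|_2\bigl(\|r_h\|_{2,4}\|\nabla_h\phi\|_{\infty,4}+\|r_3\|_{\infty,2}\|\partial_z\phi\|_{2,\infty}\bigr)\lesssim\|T\|_2\|r_h\|_{H^{1,-1/4}}\|\phi\|_{H^{3/2,1}} .
\end{equation}
The choice $r=u_F$ bounds $I_4$.

\paragraph{Summary of estimates.} Applying \eqref{I4} to the pairs $(T,u)$ and $(T_p,u_p)$ shows that $\partial_t\theta\in L^1_{\rm loc}([0,\infty);H^{-3/2,-1})$. So $\E$ is locally absolutely continuous, $\E(0)=0$, and we may take $\hat\phi=|k|^{-3}k_3^{-2}\hat\theta$ in \eqref{I}. The left side of \eqref{I} is then $\frac12\E'+\D$, while
\[
\|\phi\|_{H^{3/2,1}}=\E^{1/2},\qquad\|\phi\|_{H^{7/4,1}}\le\E^{3/8}\D^{1/8}.
\]
By \eqref{I12}--\eqref{I4} and Young's inequality,
\begin{equation}\label{gron}
\E'+\D\le C\|T,T_p\|_{H^{3/4}}^{8/3}\,\E+C\bigl(\eps^2\|\nabla T\|_2^2+\|T\|_2\|U_F\|_{H^{1,-1/4}}\bigr)\E^{1/2}.
\end{equation}
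Since $\|f\|_{H^{3/4}}^{8/3}\le\|f\|_2^{2/3}\|f\|_{H^1}^2$, the coefficient of $\E$ has integral at most $C_K$ over $(0,\infty)$. By proposition \ref{prop:F} and $\mu\le1$, the coefficient of $\E^{1/2}$ has integral at most $C_K\rho$. Gr\"onwall's inequality gives $\sup\E+\int_0^\infty\D\le C_K\rho\sup\E^{1/2}$, and \eqref{neg} follows.

For the difference of two weak solutions of \eqref{PGE}, the same computation applies with $I_3=I_4=0$. It gives $\E\equiv0$, which proves uniqueness.
\end{proof}

\section{Improved regularity and global strong solutions}\label{sec:strong}

\subsection{Proof of theorem \ref{thm:strong}(a)}\label{subsec:fast}

By proposition \ref{prop:ex}, it suffices to bound $\|\nabla U\|_2$ for the maximal strong solution. In this subsection only, we replace $(u,p,T)(t)$ by $\delta\,(u,p,T)(\delta t)$ without changing the letters. Then \eqref{mom} holds with $1$ in place of $\delta$, the initial velocity is multiplied by $\delta$, and
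\begin{equation}\label{fastT}
\sup_t\|T\|_2\le\delta K,\qquad\int\|\nabla T\|_2^2\,dt\le\delta K^2 .
\end{equation}
Define
\[
\E_z:=\|U,\partial_zU\|_2^2,\qquad\D_z:=\|\nabla U,\nabla\partial_zU\|_2^2\ge\E_z .
\]
By \eqref{emb}, $\|\nabla_hU\|_{\infty,2}\lesssim\D_z^{1/2}$ and $\|\partial_zU\|_{2,4}\lesssim(\E_z\D_z)^{1/4}$.

\paragraph{Reduction to the vertical derivative.} Test \eqref{mom} with $-\Delta U$. The pressure and Coriolis terms vanish. The buoyancy term is bounded by $|(\nabla T,\nabla w)|\le\|\nabla T\|_2\|\Delta U\|_2$. By \eqref{aniso}, the nonlinear term satisfies
\begin{align*}
\Bigl|\sum_j(\partial_jv\cdot\nabla_hU+\partial_jw\,\partial_zU,\partial_jU)\Bigr|
&\lesssim\|\nabla_hU\|_{\infty,2}\|\nabla U\|_{2,4}^2+\|\nabla w\|_{\infty,2}\|\partial_zU\|_{2,4}\|\nabla U\|_{2,4}\\
&\lesssim\D_z^{1/2}\|\nabla U\|_2\|\Delta U\|_2+(\E_z\D_z)^{1/4}\|\nabla U\|_2^{1/2}\|\Delta U\|_2^{3/2}.
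\end{align*}
Young's inequality gives
\begin{equation}\label{H1}
\frac d{dt}\|\nabla U\|_2^2+\|\Delta U\|_2^2\le C\|\nabla T\|_2^2+C(1+\E_z)\D_z\,\|\nabla U\|_2^2 .
\end{equation}
It is therefore enough to bound $\sup\E_z+\int\D_z$.

\paragraph{The case \eqref{case1}.} We argue as for the Navier--Stokes equations with anisotropic viscosity \cite{CDGG}. Test \eqref{mom} with $U-\partial_z^2U$. The buoyancy and nonlinear terms satisfy
\begin{gather*}
|(T,w+\nabla_h\cdot\partial_zv)|\lesssim\|T\|_2\D_z^{1/2},\\
\bigl|\bigl(\partial_zv\cdot\nabla_hU-(\nabla_h\cdot v)\partial_zU,\partial_zU\bigr)\bigr|\lesssim\|\nabla_hU\|_{\infty,2}\|\partial_zU\|_{2,4}^2\lesssim\E_z^{1/2}\D_z .
\end{gather*}
Thus there is an absolute $c_1>0$ such that $\E_z'+\D_z\le C\|T\|_2^2$ as long as $\E_z\le c_1$. Since $\D_z\ge\E_z$, this implies $\E_z\le\E_z(0)+C\delta^2K^2\lesssim c_0^2$. If $c_0$ is small, $\E_z$ never reaches $c_1$. Integrating in time and using \eqref{fastT}, we get $\sup\E_z+\int\D_z\le C_K$.

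\paragraph{The case \eqref{case2}.} We treat the non-hydrostatic pressure as a force in the primitive equations, and apply the estimates of Cao and Titi \cite{CT07} in the form given in \cite[section 3]{LT}. Let
\[
\mathcal N(t):=\sup_{[0,t]}\|\nabla U\|_2^2+\int_0^t\|\Delta U\|_2^2 .
\]
We will find $\Phi(M)\ge1+M^2$ such that
\begin{equation}\label{boot}
\eps^{1/4}\mathcal N(t)\le1\quad\Longrightarrow\quad\mathcal N(t)\le\Phi(M).
\end{equation}
The function $\mathcal N$ is continuous and $\mathcal N(0)\le M^2$. So for $\eps\le\eps_*(M):=(2\Phi(M))^{-4}$, both inequalities in \eqref{boot} hold throughout the interval of existence, as required.

Assume $\eps^{1/4}\mathcal N(t)\le1$. All suprema and integrals below are over $[0,t]$. By \eqref{fastT} and the energy estimate,
\begin{equation}\label{enM}
\sup\|U\|_2^2+\int\|\nabla U,\nabla T\|_2^2\le C_M .
\end{equation}

\smallskip\noindent\textit{The pressure.} Put $q=p+\partial_z^{-1}T$. Then
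\[
\partial_tU-\Delta U+\nabla_\eps q=-N,\qquad N:=u\cdot\nabla U+JU-(\nabla_h\partial_z^{-1}T,0).
\]
Since $\nabla_\eps\cdot U=0$, we have $\|\nabla_\eps q\|_2\le\|N\|_2$. Let a bar denote the vertical mean. It follows that
\[
\|q-\bar q\|_2\le\|\partial_zq\|_2\le\eps\|N\|_2,\qquad\|q-\bar q\|_4\lesssim\|q-\bar q\|_2^{1/4}\|\nabla q\|_2^{3/4}\le\eps^{1/4}\|N\|_2 .
\]
By \eqref{aniso}, $\|u\cdot\nabla U\|_2\lesssim\|\nabla U\|_2\|\Delta U\|_2$, so $\|N\|_{L^2(0,t;L^2)}\le C\mathcal N(t)+C_M$. Hence $\Pi:=p-\bar p=q-\bar q-\partial_z^{-1}T$ satisfies
\begin{equation}\label{Pi}
\int\bigl(\|\Pi\|_4^2+\|\partial_z\Pi\|_2^2\bigr)\le C_M .
\end{equation}

\smallskip\noindent\textit{The $L^4$ norm of $v$.} Let $X=\|v\|_4^2$ and $Y=\||v||\nabla v|\|_2$. The vertical mean of the horizontal momentum equation is
\[
\partial_t\bar v-\Delta\bar v+\nabla_h\bar p=-\nabla_h\cdot\overline{v\otimes v}-\bar v^\perp,\qquad\nabla_h\cdot\bar v=0,
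\]
and so $\|\nabla_h\bar p\|_2\lesssim Y+\|v\|_2$. The two dimensional Gagliardo--Nirenberg inequality $\|v\|_{L^6_h}^3\lesssim\|v\|_{L^4_h}^2\|v\|_{H^1_h}$ gives $\int_\TT\|v\|_{L^6_h}^3\,dz\lesssim X\|\nabla v\|_2$. Testing the horizontal momentum equation with $|v|^2v$, we obtain
\[
\tfrac14(X^2)'+Y^2\le|(\nabla_h\bar p,|v|^2v)|+|(\Pi,\nabla_h\cdot(|v|^2v))|\lesssim(Y+\|v\|_2)X\|\nabla v\|_2+\|\Pi\|_4X^{1/2}Y .
\]
Thus $(X^2)'\lesssim(\|\nabla v\|_2^2+\|\Pi\|_4^2)(1+X^2)$. By \eqref{enM} and \eqref{Pi}, $\sup\|v\|_4\le C_M$.

\smallskip\noindent\textit{The vertical derivative.} Test the horizontal momentum equation with $-\partial_z^2v$, and integrate by parts in the horizontal variables. This gives
\begin{align*}
\tfrac12\tfrac d{dt}\|\partial_zv\|_2^2+\|\nabla\partial_zv\|_2^2&\lesssim\int_{\TT^3}|v||\partial_zv||\nabla_h\partial_zv|\,d\mathbf x+\|\partial_z\Pi\|_2\|\nabla\partial_zv\|_2\\
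&\lesssim\|v\|_4\|\partial_zv\|_2^{1/4}\|\nabla\partial_zv\|_2^{7/4}+\|\partial_z\Pi\|_2\|\nabla\partial_zv\|_2 .
\end{align*}
Hence $\frac d{dt}\|\partial_zv\|_2^2+\|\nabla\partial_zv\|_2^2\lesssim\|v\|_4^8\|\partial_zv\|_2^2+\|\partial_z\Pi\|_2^2$, and the right side has integral at most $C_M$. The remaining component of $\partial_zU$ is $\eps\partial_zw=-\eps\nabla_h\cdot v$. It contributes at most $\eps^2\mathcal N(t)\le1$ to $\sup\E_z+\int\D_z$. Therefore $\sup\E_z+\int\D_z\le C_M$, and Gr\"onwall's inequality in \eqref{H1} proves \eqref{boot}. This completes the proof of part (a).

\subsection{Proof of the uniform estimate \eqref{strong}}

Let $\eps_1(R):=\min\{c_0/(2R),\eps_*(R)\}$. Under the hypotheses of part (b), either \eqref{case1} holds or \eqref{case2} holds with $M=R$. In both cases section \ref{subsec:fast} bounds the integral of $(1+\E_z)\D_z$ by $C_R$. In the original variables, \eqref{H1} therefore reads
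\begin{equation}\label{H1slow}
\delta\frac d{dt}\|\nabla U\|_2^2+\|\Delta U\|_2^2\le C\|\nabla T\|_2^2+\delta\lambda(t)\|\nabla U\|_2^2,\qquad\lambda\ge0,\quad\int_0^\infty\lambda\,dt\le C_R .
\end{equation}
Gr\"onwall's inequality gives $\int_0^\infty\|\Delta U\|_2^2\le C_R$. Then \eqref{TH1} bounds $T$ in $L^\infty_tH^1\cap L^2_tH^2$. Returning to \eqref{H1slow} and using $\|\Delta U\|_2\ge\|\nabla U\|_2$, we find
\[
\|\nabla U(t)\|_2^2\le C_R\Bigl(\|\nabla U_0\|_2^2+\frac1\delta\int_0^te^{-(t-s)/\delta}\|\nabla T(s)\|_2^2\,ds\Bigr)\le C_R .
\]
The bounds on $w$ follow from \eqref{vert}. This proves \eqref{strong}.

\section{The error in the energy norms}\label{sec:L2}

From now on, $\eta:=\eps^2+\delta$.

\subsection{Strong solutions and the proof of \eqref{strongrate}}\label{subsec:H1err}

\begin{proposition}[Error inequality]\label{prop:L2}
Let $(u,T)$ be as in theorem \ref{thm:strong}(b). Let $T_p$ solve \eqref{PGE} with the same $Q$ and with $\|T_p(0)\|_{H^1}\le R$, where $T_p(0)$ may differ from $T_0$. There is a function $a\ge0$ with $\int_0^\infty a\,dt\le C_R$ such that $\theta=T-T_p$ satisfies
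\begin{gather}
\frac d{dt}\|\theta\|_2^2+\|\nabla\theta\|_2^2\le a(t)\bigl(\|\theta\|_2^2+\eta^2\bigr),\label{L2ineq}\\
\|w-w_p\|_2\le\|v-v_p\|_{H^1}\le C_R\bigl(\|\theta\|_2+\eta\,a(t)^{1/2}+e^{-t/\delta}\bigr).\label{vineq}
\end{gather}
\end{proposition}

\begin{proof}
Since $\|\Delta v_p\|_2\lesssim\|\nabla T_p\|_2$, proposition \ref{prop:T} bounds $T_p$ in $L^\infty_tH^1\cap L^2_tH^2\subset L^4_tH^{3/2}$ by $C_R$. The same bound holds for $U$ and $T$, by \eqref{strong}. By \eqref{aniso}, the functions $u\cdot\nabla U$, $\partial_tT$, $\partial_tT_p$, and hence $G$, are bounded in $L^2_tL^2$ by $C_R$.

Let $u_L=(v_L,w_L)$ be the initial layer, defined by $(v_L,\eps w_L)=e^{-tA/\delta}U_F(0)$. We have $\|U_F(0)\|_{H^1}\lesssim R$, and $\|u_L\|_\infty\lesssim\|u_L\|_{H^{7/4}}\lesssim\|v_L\|_{H^{11/4}}$ by \eqref{vert}. So \eqref{S1} gives
\begin{equation}\label{layer}
\|v_L(t)\|_{H^1}\le C_R\,e^{-t/\delta},\qquad\int_0^\infty\|u_L\|_\infty\,dt\le C_R\,\delta .
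\end{equation}
Set
\[
r:=u-u_p-u_L=\B_\eps\theta+(\B_\eps-\B_0)T_p+(u_F-u_L).
\]
By \eqref{B}, \eqref{duh}, and \eqref{S2},
\begin{equation}\label{rem}
\|\nabla r_h\|_2\lesssim\|\theta\|_2+b,\qquad b:=\eps^2\|\Delta T_p\|_2+\|SG\|_{H^1},\qquad\int_0^\infty b^2\,dt\le C_R\,\eta^2 .
\end{equation}
We test $\partial_t\theta+u\cdot\nabla\theta-\Delta\theta=-(r+u_L)\cdot\nabla T_p$ with $\theta$. Using \eqref{emb}, \eqref{aniso}, and $\|\theta\|_2\le\|\nabla\theta\|_2$, we get
\begin{align*}
|(r\cdot\nabla T_p,\theta)|&\le\|r\|_{\infty,2}\|\nabla T_p\|_{2,4}\|\theta\|_{2,4}\le C\bigl(\|\nabla\theta\|_2+b\bigr)\|T_p\|_{H^{3/2}}\|\theta\|_2^{1/2}\|\nabla\theta\|_2^{1/2}\\
&\le\tfrac12\|\nabla\theta\|_2^2+b^2+C\|T_p\|_{H^{3/2}}^4\|\theta\|_2^2,\\
|(u_L\cdot\nabla T_p,\theta)|&\le C_R\|u_L\|_\infty\|\theta\|_2\le C_R\,\eta^{-1}\|u_L\|_\infty\bigl(\|\theta\|_2^2+\eta^2\bigr).
\end{align*}
This proves \eqref{L2ineq} with $a=C_R\bigl(\|T_p\|_{H^{3/2}}^4+\eta^{-2}b^2+\eta^{-1}\|u_L\|_\infty\bigr)$. Estimate \eqref{vineq} follows from \eqref{vert}, \eqref{layer}, and \eqref{rem}.
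\end{proof}

When $T_p(0)=T_0$, Gr\"onwall's inequality in \eqref{L2ineq} gives \eqref{strongrate}. Theorem \ref{thm:strong} is now proved.

\subsection{Leray--Hopf solutions and the proof of theorem \ref{thm:main}}

Existence and uniqueness of $T_p$ were shown in propositions \ref{prop:ex} and \ref{prop:neg}.

\paragraph{Regularity after the initial layer.} Fix $\tau>0$, and apply \eqref{kin} from a good time $s\in(\tau/8,\tau/4)$. By \eqref{stab},
\begin{equation}\label{after}
\int_{\tau/4}^\infty\|\nabla U\|_2^2\le\delta^{-1}e^{-\tau/(8\delta)}\mu^2+2K^2\le8\tau^{-1}\mu^2+2K^2 .
\end{equation}
So the left side of \eqref{main} never exceeds $C_{K,\tau}(1+\mu)$. It thus suffices to prove \eqref{main} when $\rho$ is below a threshold depending only on $K$ and $\tau$.

Let $\rho\le1$. By \eqref{after} and proposition \ref{prop:T}(i), there are $R=R(K,\tau)$ and a good time $t_0\in(\tau/4,\tau/2)$ such that
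\[
\|U(t_0)\|_{H^1}+\|T(t_0)\|_{H^1}+\|T_p(t_0)\|_{H^1}+K\le R .
\]
Let also $\rho\le\eps_1(R)$, so that $\delta\le\eps_1(R)$. The solution restarted at $t_0$ is again a Leray--Hopf solution, and by \eqref{Teq} its data satisfy \eqref{def:K} with the same $K$. It therefore coincides with the strong solution of theorem \ref{thm:strong}(b). Hence \eqref{L2ineq} and \eqref{vineq} hold on $(t_0,\infty)$, with $t-t_0$ in place of $t$ in the exponential.

\paragraph{From the weak norm to $L^2$.} For $t\ge t_0$, let $\chi(t)=\min\{1,4(t-t_0)/\tau\}^{5/2}$. Then $\chi(t_0)=0$, $\chi=1$ on $[\tau,\infty)$, and $0\le\chi'\le10\tau^{-1}\chi^{3/5}$. Interpolation gives
\[
\|\theta\|_2^2\le\|\nabla\theta\|_2^{6/5}\|\theta\|_{H^{-3/2}}^{4/5}\le\|\nabla\theta\|_2^{6/5}\D^{2/5},
\]
and hence $\chi'\|\theta\|_2^2\le\frac12\chi\|\nabla\theta\|_2^2+C_\tau\D$. Multiplying \eqref{L2ineq} by $\chi$, we obtain
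\[
\frac d{dt}\bigl(\chi\|\theta\|_2^2\bigr)+\frac12\chi\|\nabla\theta\|_2^2\le a\,\chi\|\theta\|_2^2+a\,\eta^2+C_\tau\D .
\]
Gr\"onwall's inequality and \eqref{neg} yield
\[
\sup_{t\ge\tau}\|\theta\|_2^2+\int_\tau^\infty\|\nabla\theta\|_2^2\le C_{K,\tau}\,\rho^2 .
\]
The velocity bounds follow from \eqref{vineq}, because $\int_\tau^\infty e^{-2(t-t_0)/\delta}\,dt\le\delta e^{-\tau/\delta}\le\delta^2/\tau$. This proves \eqref{main}.

\paragraph{Convergence up to the initial time.} Fix $T_0$ and $Q$. Subtracting the identities \eqref{Teq} for $T$ and $T_p$ gives
\[
\|\theta(t)\|_2^2+2\int_0^t\|\nabla\theta\|_2^2=2\int_0^t(Q,\theta)-4\int_0^t(\nabla\theta,\nabla T_p)-2(\theta(t),T_p(t)).
\]
For $t\le\tau$, the right side is at most
\[
2|(\theta(t),T_0)|+CK\Bigl(\sup_{s\le\tau}\|T_p(s)-T_0\|_2+\|Q,\nabla T_p\|_{L^2(0,\tau;L^2)}\Bigr).
\]
The first term tends to zero uniformly in $t$ as $\rho\to0$, by \eqref{neg}, the bound $\|\theta\|_2\le2K$, and approximation of $T_0$ by smooth functions. The second term does not depend on $\eps$, $\delta$, or $U_0$, and it tends to zero with $\tau$. Together with \eqref{main}, this gives the convergence of $T$ on $(0,\infty)$.

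For the velocity, \eqref{kin} and \eqref{B} give $\int_0^\tau\|v-v_p\|_{H^1}^2\lesssim\delta\|U_0\|_2^2+\tau K^2$. We conclude in the same way, using \eqref{vert} for $w$. Theorem \ref{thm:main} is proved.

\section{Proof of theorem \ref{thm:opt}}\label{sec:opt}

\paragraph{Proof of (i).} Direct substitution shows that the solution of \eqref{PGE} is
\[
T_p=e^{-2t}\cos x\sin z,\qquad v_p=\bigl(\tfrac25,-\tfrac15\bigr)e^{-2t}\sin x\cos z,\qquad w_p=-\tfrac25T_p,\qquad p_p=e^{-2t}\cos x\cos z .
\]
Suppose that $\eta^{-1}\sup_{t\ge\tau}\|\theta\|_2\to0$ along a sequence $\eps\to0$. By \eqref{main}, along a subsequence, $\eta^{-1}(u-u_p)$ converges weakly in $L^2(\tau,\infty;L^2)$ to an admissible field $u^*=(v^*,w^*)$. Let $(\kappa_1,\kappa_2)$ be the limit of $\eta^{-1}(\delta,\eps^2)$. It equals $(1,0)$, $(\frac12,\frac12)$, or $(0,1)$, according as $\alpha<2$, $\alpha=2$, or $\alpha>2$.

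Subtract \eqref{PGE} from \eqref{BE}, divide by $\eta$, and pass to the limit in distributions, using divergence free test fields in the momentum equations. Since $u\to u_p$ strongly in $L^2(\tau,\infty;L^2)$, we obtain, for $t>\tau$,
\begin{equation}\label{corr}
\nabla_hp^*+(v^*)^\perp-\Delta v^*=\kappa_1(2v_p-u_p\cdot\nabla v_p),\qquad\partial_zp^*=\kappa_2\Delta w_p,\qquad u^*\cdot\nabla T_p=0 .
\end{equation}
By the uniqueness in proposition \ref{prop:B}, the first two equations determine $u^*$ mode by mode. The term $u_p\cdot\nabla v_p$ has no modes with $k_h=(\pm1,0)$. On these modes the solution is therefore
\[
p^*=-\tfrac45\kappa_2\,p_p,\qquad v^*=(\beta_1,\beta_2)e^{-2t}\sin x\cos z,\qquad w^*=-\beta_1T_p,
\]
where $2\beta_1-\beta_2=\frac45(\kappa_1-\kappa_2)$ and $\beta_1+2\beta_2=-\frac25\kappa_1$. Thus $\beta_1=(6\kappa_1-8\kappa_2)/25$, which is nonzero in all three cases. Testing the last equation in \eqref{corr} with $\sin2z$ gives
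\[
0=-2(w^*,T_p\cos2z)=2\beta_1\int_{\TT^3}T_p^2\cos2z\,d\mathbf x=-2\pi^3\beta_1e^{-4t},
\]
a contradiction.

\paragraph{Proof of (ii).} Let $m\le1$ and $0<t\le1$. Here $K$ is an absolute constant and $\mu$ is a fixed multiple of $m$. Since $JU_0$ is a horizontal gradient independent of $z$, we have $e^{-tA/\delta}U_0=e^{-t/\delta}U_0$. Take $\phi=\cos x\sin y\sin z$ in \eqref{I}. Then
\[
u_0\cdot\nabla\phi=m\delta^{-1}\psi,\qquad\psi:=\cos^2x\cos y\sin z,\qquad(T_0,\psi)=\pi^3 .
\]
We integrate \eqref{I} over $(0,t)$. By \eqref{neg}, $|(\nabla\theta,\nabla\phi)|\lesssim\rho$. By \eqref{I12}, \eqref{neg}, and the bound for $T$ and $T_p$ in $L^{8/3}_tH^{3/4}$, the terms $I_1$ and $I_2$ contribute $O(t^{1/8}\rho)$. By \eqref{I3}, the term $I_3$ contributes $O(\eps^2)$. By \eqref{I4} and \eqref{F}, replacing $u_F(s)$ by $e^{-s/\delta}u_0$ in $I_4$ costs $O(\delta+m^2)$. Hence
\[
(\theta(t),\phi)\ge\frac m\delta\int_0^te^{-s/\delta}(T(s),\psi)\,ds-C\bigl(t^{1/8}\rho+\eta+m^2\bigr).
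\]
The equation for $T_p$ gives $|(T_p(s)-T_0,\psi)|\lesssim s$, and \eqref{neg} gives $|(\theta(s),\psi)|\lesssim\rho$. Using $\rho\lesssim m+\eta$ and $e^{-t/\delta}\le\delta/t$, we arrive at
\[
(\theta(t),\phi)\ge m\bigl(\pi^3-Ct^{1/8}-Cm\bigr)-Ct^{-1}\eta .
\]
The assertion follows by fixing $t=t_1$ and $m_0$ small.

\paragraph{Proof of (iii).} For all $\eps$ and $\delta$, the functions $u=e^{-t/\delta}(0,\cos x,0)$, $p=e^{-t/\delta}\sin x$, $T=0$ solve \eqref{BE}. By proposition \ref{prop:ex}, this is the only Leray--Hopf solution. For $\delta=1$ it does not depend on $\eps$, whereas $u_p=0$. This completes the proof of theorem \ref{thm:opt}.

\smallskip

For the last solution, $\|v-v_p\|_{L^2(0,\infty;H^1)}$ is a fixed multiple of $\delta^{1/2}$. Hence one cannot take $\tau=0$ in \eqref{main}.

\end{document}
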